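# Conformally Einstein Fefferman spaces: the singular normal form and the compact classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leitner showed that conformally Einstein Fefferman metrics come locally from Kähler–Einstein metrics. His description is local, and it fails where the Einstein scales vanish. We remove both restrictions for strictly pseudoconvex CR manifolds. At the exceptional points the normal form is $|w|^2=u(z)$, where $u$ is a smooth solution of Fefferman's Monge–Ampère equation. Compact non-spherical examples fall into exactly four types, all of which occur. We also classify the compact CR manifolds whose Fefferman metric has non-generic conformal holonomy.

## 1. Introduction

Throughout, $M$ is a connected, smooth, strictly pseudoconvex CR manifold of dimension $2m+1\ge5$, without boundary. Contact forms have positive Levi form. *Spherical* means locally CR equivalent to the sphere.

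### Known results

Leitner [Le] proved that torsion-free contact forms with Einstein Webster–Ricci tensor correspond locally to Kähler–Einstein metrics. He showed that their Fefferman metrics are locally conformally Einstein, and that every conformally Einstein Fefferman metric arises locally in this way.

Čap and Gover [ČG] identified the *almost Einstein scales* of a Fefferman metric with the parallel sections of the CR tractor bundle $\mathcal T$. These scales are the solutions of the conformal-to-Einstein equation, with zeros allowed. Leitner's description applies on a dense open set. The theory of Čap, Gover and Hammerl [ČGH] shows that the zero sets are locally diffeomorphic to those in the flat model and carry induced Cartan geometries. Taghavi-Chabert [TC] extended the local correspondence to almost CR structures and perturbed Fefferman metrics. Obstruction-flat hypersurfaces appear in related constructions in [GNW, EXX].

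To my knowledge, neither a normal form of $M$ at the zeros nor a classification of the compact examples was known. We give both.

### The models

The local Reeb quotients of a torsion-free contact form $\theta$ are Kähler, with Kähler form $d\theta$. Write $N^n_\lambda$ for any Kähler manifold of complex dimension $n$ with $\mathrm{Ric}=\lambda\omega$. Normalise $\mathbb{CP}^j$ and $\mathbb{CH}^j$ by $\lambda=\pm(j+1)$. We say that $\theta$ has *type* $N_1\times N_2$ if it is torsion-free and its local quotients are locally products of the indicated kind. Factors of dimension zero are allowed.

A *potential* is a smooth real function $u$ on an open subset of $\mathbb C^n$ such that $\omega_u=-i\partial\bar\partial\log u$ is positive on $\{u>0\}$ and
$$\mathcal J(u):=(-1)^n\det\begin{pmatrix}u&u_{\bar k}\\u_j&u_{j\bar k}\end{pmatrix}=1\quad\text{on }\{u\ge0\}.$$
Since $\det\omega_u=\mathcal J(u)u^{-n-1}$, the metric $\omega_u$ is Einstein with $\lambda=-n-1$. Every such Kähler–Einstein metric is locally of this form. The set $\{u=0\}$, if nonempty, is a smooth strictly pseudoconvex hypersurface. It is *obstruction flat*: Fefferman's obstruction to solving $\mathcal J=1$ smoothly vanishes on it.

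For $k\ge1$ put
$$M_{u,k}=\{(z,w)\in\mathbb C^n\times\mathbb C^k:\ |w|^2=u(z)\}.$$
This hypersurface is smooth and strictly pseudoconvex, also at $w=0$. On $w\neq0$ the contact form $\theta_u=-i\partial\log(|w|^2/u)$ has type $N^n_{-n-1}\times\mathbb{CP}^{k-1}$. Its Reeb flow is $w\mapsto e^{it}w$.

A holomorphic isometry $\phi$ from $\omega_u$ to $\omega_{u'}$ and a constant $C\in U(k)$ give an isomorphism of models
$$(z,w)\longmapsto\big(\phi(z),\ (\det\phi'(z))^{1/(n+1)}Cw\big).\tag{1}$$

**Definition.** Let $\bar N$ be a compact connected complex orbifold with nonempty boundary and no orbifold points on the boundary. Suppose its interior has a Kähler metric that equals $\omega_u$, for a potential $u$, in each chart of an atlas. Boundary charts are included, with boundary $\{u=0\}$. Let $E\to\bar N$ be an orbibundle of rank $k$ whose transition maps and local group actions have the form (1), with the local groups acting freely off the zero section. The $M_{u,k}$ then glue to a compact CR manifold, which we call a *suspension of rank $k$*.

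A suspension is thus an $S^{2k-1}$-bundle over a complete Kähler–Einstein orbifold, with the spheres collapsed along an obstruction-flat boundary. It is a CR analogue of the collapsing sphere product of Riemannian conformal geometry [AL].

### New results

Call $M$ *locally almost Einstein* if its Fefferman metric has a nonzero almost Einstein scale near every point. This is weaker than being locally conformally Einstein. Let $\Sigma\subset M$ be the set of points over which the Fefferman metric is not locally conformally Einstein. These are the points that Leitner's theorem misses.

**Theorem A (normal form).** *Let $M$ be locally almost Einstein and not spherical.*

1. *The local parallel tractors span a parallel subbundle $\mathcal V\subset\mathcal T$ of constant rank $d$, with $1\le d\le m-1$.*
2. *If $\Sigma\ne\emptyset$, then $\mathcal V$ is positive definite and $\Sigma$ is a submanifold of codimension $2d$. If $M$ is locally embeddable, then near each point of $\Sigma$ the pair $(M,\Sigma)$ is CR equivalent to some $(M_{u,d},\{w=0\})$. In particular $\Sigma$ is then obstruction flat.*

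*Conversely, every $M_{u,k}$ of dimension at least five is locally almost Einstein.*

Local embeddability is automatic if $M$ is compact [BdM], if $m\ge3$ [Ak], or if $M$ is real analytic.

**Theorem B (compact classification).** *Let $M$ be compact, locally almost Einstein and not spherical. Put $n=m+1-d$. Exactly one of the following holds.*

| Type | $\mathcal V$ | Structure of $M$ |
|---|---|---|
| $(+)$ | contains timelike vectors | has a global contact form of type $N^n_{n+1}\times\mathbb{CH}^{d-1}$ |
| $(0)$ | degenerate | has a global contact form of type $N^n_0\times\mathbb C^{d-1}$ |
| $(-)$ | positive definite, $\Sigma=\emptyset$ | has a global contact form of type $N^n_{-n-1}\times\mathbb{CP}^{d-1}$ |
| $(\partial)$ | positive definite, $\Sigma\ne\emptyset$ | is a suspension of rank $d$, with $\Sigma=\partial\bar N$ |

*Conversely, every manifold in the last column is locally almost Einstein. Each type occurs for every $m\ge2$ and every $1\le d\le m-1$.*

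The Einstein hypothesis can be weakened further. The conformal holonomy algebra $\mathfrak{hol}$ of the Fefferman metric always lies in $\mathfrak{su}(m+1,1)$.

**Theorem C (holonomy).** *Let $M$ be compact. Then $\mathfrak{hol}\ne\mathfrak{su}(m+1,1)$ if and only if $M$ is spherical, or is listed in Theorem B, or has a global contact form of type $N^{k-1}_k\times N^n_{-n-1}$ with $k+n=m+1$.*

The strong Ramadanov conjecture asserts that an obstruction-flat boundary of a bounded strictly pseudoconvex domain in $\mathbb C^n$, $n\ge2$, is spherical; see [GKLS].

**Corollary D (domains).** *Let $M$ bound a bounded strictly pseudoconvex domain in $\mathbb C^{m+1}$. If its Fefferman metric is locally conformally Einstein everywhere, then $M$ is spherical. Moreover, the strong Ramadanov conjecture holds in all dimensions if and only if every non-spherical such $M$, for every $m\ge2$, has $\mathfrak{hol}=\mathfrak{su}(m+1,1)$.*

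Unlike Leitner's local theorem, these results require a definite Levi form.

## 2. Tractor preliminaries

We use the conventions of [GG]. Thus $d\theta=ih_{\alpha\bar\beta}\theta^\alpha\wedge\theta^{\bar\beta}$, the Reeb field is $T$, and $Z_\alpha$ is a frame of $T^{1,0}$. The Tanaka–Webster connection is $\nabla$ and its torsion is $A$. The tensor $P$ is defined by
$$R_{\alpha\bar\beta}=(m+2)P_{\alpha\bar\beta}+(\operatorname{tr}P)h_{\alpha\bar\beta}.\tag{2}$$
The Chern–Moser tensor is
$$S_{\alpha\bar\beta\gamma\bar\delta}=R_{\alpha\bar\beta\gamma\bar\delta}-P_{\alpha\bar\beta}h_{\gamma\bar\delta}-P_{\gamma\bar\delta}h_{\alpha\bar\beta}-P_{\alpha\bar\delta}h_{\gamma\bar\beta}-P_{\gamma\bar\beta}h_{\alpha\bar\delta}.\tag{3}$$
It vanishes identically exactly when $M$ is spherical. Its norm satisfies $|S|_{\theta/f}=f|S|_\theta$.

The bundle $\mathcal T$ has a parallel Hermitian form of signature $(m+1,1)$. It is defined locally, up to $(m+2)$-th roots of unity. Its endomorphisms, its subbundles and its holonomy group in $PU(m+1,1)$ therefore make global sense.

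A choice of $\theta$ and of a local unit density splits it as $\mathcal T=\mathbb CX\oplus T^{1,0}\oplus\mathbb CY$. Here $X$ and $Y$ are null and orthogonal to $T^{1,0}$, and $\langle X,Y\rangle=1$. The line $\mathbb CX$ is canonical, and so is the identification $X^\perp/\mathbb CX\cong T^{1,0}$ up to scale.

By [GG, §3], after conjugation, the tractor connection is $D+ia$. Here $a$ is a real 1-form, and
$$\begin{aligned}
&D_\beta X=Z_\beta,\qquad D_{\bar\beta}X=0,\qquad D_TX=iY,\\
&D_\beta Y=PZ_\beta-t_\beta X,\qquad D_{\bar\beta}Y=-iA_{\bar\beta}{}^\alpha Z_\alpha+t_{\bar\beta}X,\qquad D_TY=-2it^\alpha Z_\alpha-isX,\\
&Dv=\nabla v+i\theta\otimes Pv-\langle v,DY\rangle X-\langle v,DX\rangle Y\qquad(v\in\Gamma(T^{1,0})).
\end{aligned}\tag{4}$$
The tensors $t_\alpha$ and $s$ are called $T_\alpha$ and $S$ in [GG]. We use three standard facts.

**(F1)** [GG, §3] The tractor curvature $\Omega$ kills $X$, and $\Omega(Z_\alpha,Z_{\bar\beta})$ acts on $X^\perp/\mathbb CX$ by $S$. Suppose $A=0$, $\nabla P=0$ and $P^2=c\,\mathrm{Id}$. Then $t=0$, $s=-c$, and $S$ is the only nonzero component of $\Omega$. In particular $\Omega Y=0$ and $\iota_T\Omega=0$.

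**(F2)** [ČG] The conformal tractor bundle of the Fefferman space, with its connection, is locally the pullback of $\mathcal T$. So $\mathfrak{hol}$ is the holonomy algebra of $\mathcal T$, and local almost Einstein scales correspond to local parallel tractors $I$. Along a fibre the scale is $\operatorname{Re}\langle e^{i\varphi}X,I\rangle$. Hence $x\in\Sigma$ exactly when $X$ is orthogonal at $x$ to every germ of a parallel tractor.

**(F3)** [Le] If $A=0$, then $\nabla$ and its curvature on $T^{1,0}$ are pulled back from the local Kähler quotient. The quotient determines $(M,\theta)$ locally.

We also use that Kähler–Einstein metrics are real analytic, and that local CR diffeomorphisms and CR vector fields on a connected domain are determined by one germ.

For a parallel Hermitian endomorphism $B$ of $\mathcal T$, put $f_B=\langle BX,X\rangle$. This function scales like $\theta$, so there is a canonical contact vector field $\xi_B$ with $\theta(\xi_B)=f_B$. Write
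$$BX=f_BY+v+\langle BX,Y\rangle X,\qquad v\in T^{1,0}.$$
By (4), $Z_{\bar\beta}f_B=\langle v,Z_\beta\rangle$. Hence $\xi_B=f_BT+iv-i\bar v$, and
$$D_{\xi_B}X=iBX-i\langle BX,Y\rangle X.\tag{5}$$

## 3. Parallel subbundles

The first two lemmas are CR versions of familiar local facts about reducible conformal holonomy; compare [ČG, AL].

**Lemma 1.** *Let $W\subset\mathcal T$ be parallel and positive definite, of rank $k\ge1$. Let $Q$ be the orthogonal projection onto $W$, and put $n=m+1-k$ and $\Sigma_W=\{QX=0\}$.*

(a) *$\Sigma_W$ is empty or a submanifold of codimension $2k$.*

(b) *Off $\Sigma_W$, the contact form $\theta_W$ with $f_Q=1$ has Reeb field $\xi_Q$ and type $N^{k-1}_k\times N^n_{-n-1}$. Let $T^{1,0}=H_+\oplus H_-$ be the corresponding splitting, and put $e_\pm=\frac12X\pm Y$. Then*
$$W=\mathbb Ce_+\oplus H_+,\qquad W^\perp=\mathbb Ce_-\oplus H_-.$$
*Conversely, every contact form of this type arises in this way.*

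(c) *$S=S_+\oplus S_-$, where $S_+$ is the curvature of the first factor minus that of $\mathbb{CP}^{k-1}$, and $S_-$ is the curvature of the second factor minus that of $\mathbb{CH}^n$. The bundle $W$ is flat if and only if $S_+=0$, and $W^\perp$ is flat if and only if $S_-=0$.*

**Lemma 2.** *Let $L\subset\mathcal T$ be a parallel null line. Then $\Sigma_L=\{X\in L\}$ is discrete and $L$ is flat. For a nonzero local parallel section $I$ of $L$, put $B=\langle\cdot,I\rangle I$. Off $\Sigma_L$, the contact form $\theta_I$ with $f_B=1$ has $A=P=0$ and $L=\mathbb CY$. Conversely, if $A=P=0$, then $\mathbb CY$ is parallel.*

*Proof of both lemmas.* At a point of $\Sigma_W$ we have $W\subset X^\perp$. The derivative of $QX$ along $v+\bar v$ is $Qv$, and these vectors fill $W$. This proves (a).

At a point of $\Sigma_L$, the section $X$ of $\mathcal T/L$ has injective derivative by (4). So $\Sigma_L$ is discrete. Off $\Sigma_L$, a nonzero $I\in L$ has $\langle I,X\rangle\ne0$. Since $\Omega I\in L$ and $\langle\Omega I,X\rangle=-\langle I,\Omega X\rangle=0$, the line $L$ is flat.

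Now let $B$ be $Q$ or $\langle\cdot,I\rangle I$, so that $B^2=\kappa B$ with $\kappa=1$ or $0$ respectively. Choose $\theta$ with $f_B=1$. Differentiating this identity shows that $BX=Y+bX$ with $b$ real. Also $2b=\langle BX,BX\rangle=\kappa$. Applying $D_{\bar\beta}$ and $D_\beta$ to $BX=Y+\frac\kappa2X$ gives
$$A=0,\qquad t=0,\qquad B|_{T^{1,0}}=P+\tfrac\kappa2.$$

If $\kappa=0$, then $L=\mathbb CY$. So $B$ kills $T^{1,0}$, and $P=0$. The converse in Lemma 2 follows from (4) and (F1).

If $\kappa=1$, then $P$ has eigenvalues $\pm\frac12$, on bundles $H_\pm$ of ranks $k-1$ and $n$. The $T^{1,0}$-component of $D(Qv)=QDv$ gives $\nabla P=0$. By (2), the Ricci eigenvalues are $k$ and $-n-1$. The local de Rham theorem gives the stated type.

Conversely, for a form of this type, (2) gives $P=\pm\frac12$ on $H_\pm$. Then (4) and (F1) give
$$D_\beta e_\pm=(\tfrac12\pm P)Z_\beta,\qquad D_{\bar\beta}e_\pm=0,\qquad D_Te_\pm=\pm\tfrac i2e_\pm.$$
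With the last line of (4), this shows that $\mathbb Ce_\pm\oplus H_\pm$ are parallel. Part (c) follows from (3) and (F1). ∎

**Lemma 3.** *Let $K\subset M$ be closed and locally contained in submanifolds of codimension at least two. A parallel subbundle of $\mathcal T$ or $\operatorname{End}\mathcal T$ over $M\setminus K$ extends to a parallel subbundle over $M$.*

*Proof.* The set $M\setminus K$ is connected. By transversality, every loop based in it is a $C^1$ limit of loops avoiding $K$. So the holonomy group of $M$ preserves the given fibre at the base point. ∎

Apply this to $M_{u,k}$. Lemma 1 gives a flat positive definite bundle $W$ of rank $k$ on $w\ne0$, and Lemma 3 extends it across $w=0$. Since $\theta_W=\theta_u$ is unbounded near each point of $\{w=0\}$, we obtain:
$$M_{u,k}\text{ has a flat parallel positive definite }W\text{ of rank }k,\text{ with }\Sigma_W=\{w=0\}.\tag{6}$$

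**Lemma 4.** *If $M$ is not spherical and $\mathfrak{hol}\ne\mathfrak{su}(m+1,1)$, then $\mathcal T$ has a global parallel subbundle that is either nonzero and positive definite, or a null line.*

*Proof.* The normaliser of $\mathfrak{hol}$ in $PU(m+1,1)$ contains the holonomy group. It is closed and not discrete. It is proper because $\mathfrak{su}(m+1,1)$ is simple.

By Chen–Greenberg [ChG], a subgroup that is neither discrete nor dense fixes a point of the closed ball $\overline{\mathbb{CH}^{m+1}}$ or preserves a proper totally geodesic submanifold. Such a submanifold is a $\mathbb{CH}^j$ or an $\mathbb{RH}^j$. A fixed boundary point gives a null line. In the other cases, take the orthogonal complement of the complex span. This proves the lemma unless the submanifold is $\mathbb{RH}^{m+1}$.

In that case $\mathcal T$ locally has a parallel antiunitary involution $c$. We cannot have $cX\in\mathbb CX$ on an open set. Indeed, the tractor derivative of $cX$ along $Z_\beta$ would then lie in $\mathbb CX$, contrary to $D_\beta X=Z_\beta$.

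So on a dense set, $\{X,cX\}^\perp\cong T^{1,0}$ is preserved by $c$ and $\Omega$. In an orthonormal basis fixed by $c$, the matrices of $\Omega$ are skew-symmetric. Thus $S_{\alpha\bar\beta\gamma\bar\delta}$ is skew in $\gamma,\delta$ and symmetric in $\alpha,\gamma$. This forces $S=0$, a contradiction. ∎

**Lemma 5.** *Suppose every point has a connected neighbourhood whose holonomy algebra is not $\mathfrak{su}(m+1,1)$. Then every connected open subset of $M$ has the same holonomy algebra as $M$.*

*Proof.* Let $K$ be the set of points near which the CR structure is not real analytic in any chart. Apply Lemmas 4, 1 and 2 on the given neighbourhoods. They show that $K$ satisfies the hypothesis of Lemma 3.

On a connected analytic chart, the holonomy algebra equals the infinitesimal holonomy algebra at each point [KN, II.10]. So the infinitesimal holonomy algebras form a parallel subbundle of $\operatorname{End}\mathcal T$ over $M\setminus K$. Its extension to $M$ contains the curvature by continuity. By the Ambrose–Singer theorem it contains $\mathfrak{hol}$. Every nonempty open set meets $M\setminus K$, so the lemma follows. ∎

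## 4. The singular set of a positive subbundle

In this section $W$ is as in Lemma 1 and $\Sigma_W\ne\emptyset$. Then $n\ge1$, since $W^\perp$ contains a null vector.

**Proposition 6.** *$W$ is flat.*

*Proof.* Work near $p\in\Sigma_W$ with a fixed smooth contact form $\theta_0$. Put $f=f_Q$ and write $QX=fY+v+bX$. Then $b=\langle QX,QY\rangle=O(\sqrt f)$, and
$$f=\langle QX,QX\rangle=|v|^2+2f\operatorname{Re}b.$$

Off $\Sigma_W$, split $v=v_++v_-$ along $H_\pm$. The bundle $H_+$ is the image of $W\cap X^\perp$ in $X^\perp/\mathbb CX$. So some $y=v_++cX$ lies in $W$, and $c=\langle y,QY\rangle=O(|v_+|)$. From
$$0=\langle y,X\rangle=\langle y,QX\rangle=|v_+|^2+cf$$
we get $|v_+|=O(f)$. Hence $|v_-|^2\ge f/2$ near $p$.

The real vector field $\eta=-(v_-+\bar v_-)/|v_-|$ is bounded, and $\eta f=-2|v_-|\le-\sqrt{2f}$. An integral curve starting close enough to $p$ therefore stays near $p$, and $f$ tends to $0$ along it in finite time.

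The curve is tangent to $H_-$, so $|S_+|_{\theta_W}$ is constant on it. But
$$|S_+|_{\theta_W}\le|S|_{\theta_W}=f|S|_{\theta_0}\to0.$$
So $S_+$ vanishes on an open set. By analyticity it vanishes on the connected set $M\setminus\Sigma_W$. ∎

**Proposition 7.** *If $M$ is embeddable near $p\in\Sigma_W$, then $(M,\theta_W)$ is isomorphic near $p$ to some $(M_{u,k},\theta_u)$, with $\Sigma_W=\{w=0\}$.*

*Proof. Step 1: a local $U(k)$-action.* Let $\mathfrak b$ be the space of parallel Hermitian endomorphisms near $p$ that vanish on $W^\perp$. By Proposition 6, $i\mathfrak b\cong\mathfrak u(k)$, and $\mathfrak b$ is spanned by projections of rank one. For these, Lemma 1 and (F1) give $\iota_{\xi_B}\Omega=0$. So this identity holds for all $B\in\mathfrak b$.

An adjoint tractor $\tau$ with underlying vector field $\xi$ is an infinitesimal automorphism of the Cartan geometry if and only if $D\tau+\iota_\xi\Omega=0$ [Č]. By (5), this applies to the trace-free part of $iB$, whose underlying field is $\xi_B$.

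All these fields vanish at $p$. Choose a Cartan frame at $p$ containing an orthonormal basis of $W_p$, with its remaining vectors in $W_p^\perp$. In this frame the trace-free part of $iB$ lies in the degree-zero part of the graded algebra $\mathfrak{su}(m+1,1)$. So in the associated normal coordinates $\mathbb C^k\oplus\mathbb C^{m-k}\oplus\mathbb R$, the field $\xi_B$ is the linear field $iB\oplus0\oplus0$. These fields generate a CR action of $U(k)$ near $p$.

*Step 2: an equivariant embedding.* Take a local CR embedding $\Phi:(M,p)\to(\mathbb C^{m+1},0)$. Its differential identifies $\mathbb C^{m+1}$ with $\mathbb CT_pM/T^{0,1}_p$. As a representation of $U(k)$, this is the sum of a trivial $\mathbb C^n_z$ and the standard $\mathbb C^k_w$. The average
$$\int_{U(k)}g^{-1}\Phi(gx)\,dg$$
is CR and equivariant, and has the same differential at $p$.

After a linear change of $z$, its image is a graph $\operatorname{Im}z_n=\psi(z',\operatorname{Re}z_n,w)$, with $\psi$ invariant under $U(k)$. By Whitney's theorem on even functions, $\psi$ is a smooth function of $(z',\operatorname{Re}z_n,|w|^2)$. Its derivative in the last variable is nonzero at the origin, by strict pseudoconvexity. Solving for $|w|^2$ gives
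$$|w|^2=u(z),\qquad u(0)=0,\quad du(0)\neq0.$$
Strict pseudoconvexity also gives $\mathcal J(u)(0)>0$.

*Step 3: normalisation.* The field $\xi_Q$ generates $w\mapsto e^{it}w$. Hence $\theta_W=-i\partial\log(|w|^2/u)$, and its Kähler quotient is $(\{u>0\},\omega_u)\times\mathbb{CP}^{k-1}$. Comparing Ricci eigenvalues with Lemma 1 shows that $\mathrm{Ric}(\omega_u)=-(n+1)\omega_u$. This says that $\log\mathcal J(u)$ is pluriharmonic on $\{u>0\}$.

Integrate the closed form $\partial\log\mathcal J(u)$ on a small half-ball in $\{u\ge0\}$. This gives a nowhere zero function $q$, holomorphic inside and smooth up to the boundary, with $|q|^{2n+2}\mathcal J(u)=1$. Replace $(w,u)$ by $(qw,|q|^2u)$. Since $\mathcal J(|q|^2u)=|q|^{2n+2}\mathcal J(u)$, the new $u$ is a potential. ∎

**Proposition 8.** *If $M$ is compact, it is a suspension of rank $k$ with $\partial\bar N=\Sigma_W$.*

*Proof.* By Proposition 6, Lemma 1 and (F3), $(M,\theta_W)$ is locally isomorphic to models $(M_{u,k},\theta_u)$ off $\Sigma_W$. By Proposition 7 and [BdM], the same holds along $\Sigma_W$. Let $\mathcal F$ be the foliation of $M\setminus\Sigma_W$ spanned by $T$ and $H_+$. In a model, its leaves are the spheres $z=\text{const}$.

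*Step 1: transition maps.* A local isomorphism between models, off $w=0$, preserves the Ricci eigenspaces. So it induces a product of holomorphic isometries on the Kähler quotients. After composition with a map (1), it induces the identity there and preserves the contact form. It is then a constant Reeb translation. Thus every local isomorphism has the form (1).

For a transition between two charts at $\Sigma_W$, the components of $\phi$ are smooth $U(k)$-invariant functions on $M_{u,k}$. By Whitney's theorem they are smooth in $z$ up to $u=0$. The same holds for $\phi^{-1}$.

*Step 2: charts containing whole spheres.* On the universal cover $\tilde M$, the bundle $W$ has a global parallel frame. So the fields $\xi_B$ of Proposition 7 are global, and by unique continuation they form a Lie algebra isomorphic to $\mathfrak u(k)$. The monodromy preserves the norm of $B$, and $M$ is compact. Hence each $\xi_B$ is bounded for a lifted Riemannian metric, and so is complete.

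By Palais' theorem these fields generate an action of the simply connected group $K=\mathbb R\times SU(k)$. If $k=1$, the flow of $\xi_Q$ is $2\pi$-periodic near $\Sigma_W$, and hence everywhere. In that case take $K=\mathbb R/2\pi\mathbb Z$ instead.

Let $\psi$ be a local isomorphism from a neighbourhood of a point $(z_0,w_0)$, $w_0\neq0$, of a model into $\tilde M$. The $\xi_B$ commute with $T=\xi_Q$, and by (5) they are tangent to $\mathcal F$. So they project to holomorphic Killing fields of the factor $\mathbb{CP}^{k-1}$, with kernel $\mathbb RT$. By counting dimensions, $\psi$ identifies them with the linear fields $\mathfrak u(k)$ of the model.

Through this identification $K$ acts on the model. It is transitive on each sphere, with connected stabilisers. For $z$ in a small neighbourhood $U$ of $z_0$, put $j(z)=(z,\sqrt{u(z)}\,w_0/|w_0|)$. Then
$$g\cdot j(z)\longmapsto g\cdot\psi(j(z)),\qquad g\in K,$$
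is well defined and equivariant, and agrees with $\psi$ near $j(U)$. Projecting to $M$ gives a local isomorphism $\Psi:M_{u,k}|_U\to M$ that maps spheres onto leaves.

*Step 3: the local groups.* Let $S_0$ be the sphere over $z_0$. It covers its leaf finitely. Suppose two points of $S_0$ have the same image. By Step 1, the germ $\Psi^{-1}\circ\Psi$ between them is a map $g$ of the form (1) with $\phi(z_0)=z_0$. By unique continuation, $\Psi\circ g=\Psi$ near all of $S_0$.

These maps form a finite group $\Gamma$. It acts on $M_{u,k}|_U$ when $U$ is a small geodesic ball about $z_0$. The action is free, because $\Psi$ is a $\Gamma$-invariant local diffeomorphism. The induced local diffeomorphism $(M_{u,k}|_U)/\Gamma\to M$ is injective on the compact set $S_0/\Gamma$. So it is an open embedding once $U$ is small enough.

Let $\Gamma_0\subset\Gamma$ be the subgroup acting trivially on $U$. On a dense open subset of the chart, the leaves have Webster volume $c_k/|\Gamma_0|$, where $c_k$ depends only on $k$. So $|\Gamma_0|$ agrees on overlapping charts. It equals $1$ for the charts at $\Sigma_W$, and hence for all charts.

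*Step 4: the quotient.* Let $\bar N$ be the quotient of $M$ obtained by collapsing each leaf to a point. Each leaf, and each point of $\Sigma_W$, is compact and has a basis of saturated neighbourhoods. So $\bar N$ is compact and Hausdorff. The sets $U/\Gamma$ and the half-balls in $\{u\ge0\}$ form an orbifold atlas. By Step 1, the transition maps define the required bundle $E$, and $M$ is its suspension. ∎

## 5. Parallel null lines

In this section $L$ is a parallel null line and $M$ is not spherical.

**Proposition 9.** *$\Sigma_L=\emptyset$.*

The proof follows orbits into a higher-order zero of a CR vector field, in the spirit of [ČM].

*Proof.* Suppose $p\in\Sigma_L$. Fix a smooth contact form $\theta_0$ near $p$ and a nonzero parallel section $I$ of $L$. Put
$$\sigma=\langle X,I\rangle,\qquad\rho=\langle Y,I\rangle,\qquad q=\rho/\sigma,\qquad\xi=\xi_B,$$
where $B=\langle\cdot,I\rangle I$. At $p$ we have $\sigma=0$, $\rho\ne0$ and $I=\bar\rho X$.

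By (5), $D_\xi X=i\sigma(I-\bar\rho X)$. So $|\xi|=o(|\sigma|)$ at $p$, and $\langle D_\xi X,I\rangle=-i\sigma^2\bar\rho$. The scalar form $a$ cancels in the derivative of $q$, and we obtain
$$\xi q=i|\rho|^2+\frac{\langle D_\xi Y,I\rangle}{\sigma}=i|\rho(p)|^2+o(1).$$

Choose a small closed ball $V$ about $p$ such that $\sigma\neq0$ and $\operatorname{Im}\xi q\ge c>0$ on $V\setminus\{p\}$. Consider the open set
$$V'=\{x\in V\setminus\{p\}:\ \operatorname{Im}q(x)>\max_{\partial V}|q|\}.$$
It is nonempty, since $q=1/(i\tau)+O(1)$ at time $\tau$ on the Reeb curve of $\theta_0$ through $p$.

A forward orbit of $\xi$ in $V'$ cannot reach $\partial V$. It cannot reach $p$ in finite time, since $\xi(p)=0$. So it exists for all positive time, and along it $\operatorname{Im}q\to\infty$ and $\sigma\to0$.

But $\xi$ is the Reeb field of the torsion-free form $\theta_I$. So $|S|_{\theta_I}=|\sigma|^2|S|_{\theta_0}$ is constant on the orbit. Hence $S=0$ on $V'$. By analyticity $S=0$ on $M\setminus\Sigma_L$, a contradiction. ∎

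The forms $\theta_I$ are defined only up to constant factors, so they could have monodromy. This happens on the spherical Hopf manifolds $S^1\times S^{2m}$. We show that it cannot happen in the compact non-spherical case.

**Proposition 10.** *If $M$ is compact, the forms $\theta_I$ can be chosen to give a global contact form.*

The distance function used below is borrowed from the theory of similarity structures; see [Ko].

*Proof.* On $\tilde M$ there is a global form $\theta=\theta_I$. Deck transformations satisfy $\gamma^*\theta=\chi(\gamma)\theta$, for a character $\chi$ with values in $\mathbb R_{>0}$. Suppose $\chi$ is nontrivial.

*Step 1: the Reeb flow is complete.* The local Kähler quotients are analytic and Ricci-flat, with curvature $R=S\not\equiv0$. So at no point do all the derivatives $\nabla^jR$ vanish. By compactness of $M$, there is an $l$ such that the continuous function
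$$\mu=\sum_{j=0}^l|\nabla^jR|^{2/(j+2)}$$
is positive on $\tilde M$. It is constant on Reeb orbits, and $\mu\circ\gamma=\chi(\gamma)^{-1}\mu$. Thus $T/\mu$ descends to $M$. Each Reeb orbit therefore has bounded speed for a lifted Riemannian metric, so the Reeb flow $\varphi_t$ is complete.

*Step 2: the distance to infinity.* For $\varepsilon>0$ put
$$g_\varepsilon=d\theta(\cdot,J\cdot)+\varepsilon^2\theta^2.$$
The flow $\varphi_t$ is isometric for $g_\varepsilon$. O'Neill's formulas give $\mathrm{Ric}(g_\varepsilon)\ge-\frac{\varepsilon^2}2g_\varepsilon$.

Call a path $c:[0,1)\to\tilde M$ *escaping* if it lies in no compact set. Let $\delta(x)>0$ be the infimum of the $g_\varepsilon$-lengths of escaping paths from $x$.

This number is finite. Choose $\gamma$ with $\chi(\gamma)<1$ and a path $c$ from $x$ to $\gamma x$. Since $\gamma^*g_\varepsilon\le\chi(\gamma)g_\varepsilon$, the concatenation of $c,\gamma c,\gamma^2c,\dots$ is an escaping path of finite length.

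Given an escaping path $c$ of finite length, put $b(t)=\int_0^t\theta(\dot c)$. The path $\varphi_{-b(t)}c(t)$ is horizontal and no longer than $c$. It still escapes, because $b$ is bounded. So only horizontal paths are needed to define $\delta$. Therefore $\delta$ is independent of $\varepsilon$, and
$$\delta\circ\gamma=\chi(\gamma)^{1/2}\delta.$$
It is also $1$-Lipschitz and invariant under $\varphi_t$.

*Step 3: Laplacian comparison.* By the Hopf–Rinow argument, there is an inextendible unit-speed geodesic $c:[0,\delta(x))\to\tilde M$ starting at $x$. It satisfies $\delta(c(r))=\delta(x)-r$, so it is minimising.

For $0<r<\delta(x)$, consider the function $y\mapsto\delta(c(r))+|\exp_{c(r)}^{-1}y|$, using the branch along $c$. It is smooth near $x$, has unit gradient, and touches $\delta$ from above at $x$. Apply Laplacian comparison in dimension $2m+1$ and let $r\to\delta(x)$. This gives
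$$\Delta_{g_\varepsilon}\delta\le\frac{2m}\delta+\sqrt m\,\varepsilon$$
in the barrier sense. So $F=\delta^{-2m}$ satisfies
$$\Delta_{g_\varepsilon}F\ge2m\,\delta^{-2m-2}(1-\sqrt m\,\varepsilon\delta)$$
in the barrier sense, and hence as a distribution.

Now $\Delta_{g_\varepsilon}=\Delta_b+\varepsilon^{-2}T^2$. Here $\Delta_b$ is the divergence of the horizontal gradient $\nabla_b$, for the volume form $\nu=\theta\wedge(d\theta)^m$. Since $TF=0$, letting $\varepsilon\to0$ gives
$$\Delta_bF\ge2m\,\delta^{-2m-2}>0.\tag{7}$$

*Step 4: integration.* Under $\gamma$, the objects $F$, $\nabla_bF$ and $\nu$ scale by $\chi^{-m}$, $\chi^{-m-1}$ and $\chi^{m+1}$. So the locally bounded $2m$-form $\iota_{\nabla_bF}\nu$ descends to $M$. By (7), its distributional differential is a nonzero positive measure. Testing against the constant function $1$ on the closed manifold $M$ gives a contradiction. ∎

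## 6. Proofs of Theorems A, B and C

Let $M$ be locally almost Einstein and not spherical. By Lemma 5, the germs of parallel tractors at each point correspond exactly to the vectors killed by $\mathfrak{hol}$. They form a flat parallel subbundle $\mathcal V\ne\mathcal T$ of constant rank $d\geq1$. By (F2), $\Sigma=\{X\perp\mathcal V\}$. Put $n=m+1-d$. There are three cases.

**$\mathcal V$ contains timelike vectors.** Then $\Sigma=\emptyset$, because a timelike vector is never orthogonal to $X$. The bundle $W=\mathcal V^\perp$ is positive definite of rank $n+1$. It is not flat, since $M$ is not spherical. So $\Sigma_W=\emptyset$ by Proposition 6. By Lemma 1, $\theta_W$ is a global form of type $N^n_{n+1}\times\mathbb{CH}^{d-1}$.

**$\mathcal V$ is degenerate.** Its radical is a parallel null line $L$, and $\Sigma=\emptyset$ by Proposition 9. For the form $\theta_I$ we have $\mathcal V\subset L^\perp=\mathbb CY\oplus T^{1,0}$. So $\mathcal V=\mathbb CY\oplus H_0$, with $H_0\subset T^{1,0}$ of rank $d-1$. By (4) and (F1), such a bundle is parallel and flat exactly when $H_0$ is parallel and flat for $\nabla$. Thus $\theta_I$ has type $N_0^n\times\mathbb C^{d-1}$. If $M$ is compact, $\theta_I$ is global by Proposition 10.

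**$\mathcal V$ is positive definite.** Take $W=\mathcal V$, so that $\Sigma_W=\Sigma$. Off $\Sigma$, the form $\theta_W$ has type $N^n_{-n-1}\times\mathbb{CP}^{d-1}$. If $\Sigma\neq\emptyset$, Lemma 1(a) and Proposition 7 give its codimension and the normal form. If $M$ is also compact, Proposition 8 shows that it is a suspension.

In each case, $n\le1$ would force $N$ to have constant curvature, and then $S=0$. Hence $d\le m-1$.

Conversely, each structure in the table gives a flat parallel subbundle of rank $d$ with the stated signature. This follows from Lemmas 1 and 2, the statement about $H_0$ above, and (6). The rows exclude each other, because $\mathcal V$ and $\Sigma$ are CR invariants. This proves Theorem A, and Theorem B apart from existence.

For Theorem C, suppose $M$ is not spherical and $\mathfrak{hol}$ is proper, and apply Lemma 4. A parallel null line is flat by Lemma 2. A positive definite $W$ with $\Sigma_W\ne\emptyset$ is flat by Proposition 6. In both cases Theorem B applies. If $\Sigma_W=\emptyset$, Lemma 1 gives the required global form. Conversely, each listed manifold is spherical or has a proper nonzero parallel subbundle, so $\mathfrak{hol}$ is proper. ∎

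### Existence of all four types

Fix $n\ge2$ and $d\ge1$. Let $S_N$ be the part of $S$ belonging to the factor $N$. It suffices to find compact examples with the following property:

$(*)$ at some point, $S_N$ annihilates no nonzero vector of $T^{1,0}N$.

Indeed, $M$ is then not spherical. Near that point, every parallel tractor $\alpha X+v+\beta Y$ has zero $T^{1,0}N$-component. Differentiating along $N$ by (4) gives $\alpha+\beta P|_N=0$, where $P|_N$ is $\frac12$, $0$ or $-\frac12$. These are $n+1$ independent linear conditions. So $\mathcal V$ has rank at most $m+2-(n+1)=d$, and hence exactly $d$.

**Types $(+)$, $(-)$ and $(0)$.** For $(+)$, take $N=\mathbb{CP}^1\times\mathbb{CP}^{n-1}$. For $(-)$, take a product of compact ball quotients of dimensions $1$ and $n-1$. Scale both factors to the required Einstein constant. For unit vectors in different factors, $S_N(v,\bar v,v',\bar v')=\mp1$. The annihilated space is invariant under $U(1)\times U(n-1)$, so it is zero.

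For $(0)$, take a smooth hypersurface of degree $n+2$ in $\mathbb{CP}^{n+1}$, with Yau's Ricci-flat metric in the hyperplane class. Its Euler number is nonzero. So its top Chern form is nonzero somewhere, which gives $(*)$.

Multiply $N$ by a compact ball quotient for $(+)$, by $\mathbb{CP}^{d-1}$ for $(-)$, and by a polarised abelian variety for $(0)$, each of dimension $d-1$. The Kähler class can be taken to be a real multiple of an integral class. The associated circle bundle is the required $M$.

**Type $(\partial)$.** We use Calabi's ansatz; compare [EXX]. Put $p=2n+1$ and
$$\Lambda(y)=y+y^2-2y^{1-n}.$$
Then $\Lambda(1)=0$, $\Lambda'(1)=p$, and $\Lambda>0$ on $(1,\infty)$. Let $y:(-\infty,0)\to(1,\infty)$ be the solution of $y'=\Lambda(y)$ that blows up at $0$. Define
$$F(\tau)=\frac{\log\big(y^{n-1}\Lambda(y)\big)-n\tau}{n+1}.$$
Differentiation gives $F'=y$.

On the punctured unit ball of $\mathbb C^n$, set $\tau=\log|\zeta|^2$ and $u=e^{-F}$. Then $\omega_u>0$ and
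$$\det\omega_u=y^{n-1}y'e^{-n\tau}=u^{-n-1}.$$
The function $x=1/y$ solves $x'=-(1+x-2x^{n+1})$, so it is analytic across $\tau=0$. Hence
$$u=x\,e^{n\tau/(n+1)}(1+x-2x^{n+1})^{-1/(n+1)}$$
is a potential, analytic across $|\zeta|=1$.

Identify $(\mathbb C^n\setminus0)/\mathbb Z_p$ with the complement of the zero section in $\mathcal O(-p)\to\mathbb{CP}^{n-1}$. The squared fibre norm is $r=e^{p\tau}$. Linearising the differential equation at $y=1$ shows that $y-1$ is analytic in $r$, with positive derivative at $r=0$. So $F=\tau+G(r)$, with $G$ analytic and $G'(0)>0$. Thus
$$\omega_u=\omega_{FS}+i\partial\bar\partial G(r)$$
extends as a Kähler–Einstein metric over the zero section.

Let $\bar N=\{r\le1\}$, and let $E$ be the pullback of $\mathcal O(-1)^{\oplus d}$. Multiply the standard metric of $\mathcal O(-1)$ by $e^G$. The logarithm of the squared norm of a local holomorphic frame is then a Kähler potential of $\omega_u$. So in each chart we can choose a frame whose squared norm is the reciprocal of that chart's potential. Near the boundary, $\zeta$ itself is such a frame. In these frames the transition maps have the form (1), and we obtain a suspension of rank $d$.

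It remains to check $(*)$ on the zero section. The zero section is totally geodesic, with metric $\omega_{FS}$. So $S_N$ restricts on it to twice the curvature tensor of $\mathbb{CP}^{n-1}$, and annihilates no nonzero tangent vector. If $S_N$ annihilated the normal line, this restriction would be trace-free, because $S_N$ is. The annihilated space is invariant under fibre rotations, so it is the sum of its tangent and normal parts. Hence it is zero. This completes the proof of Theorem B. ∎

## 7. Proof of Corollary D

Let $M=\partial G$, with $G\Subset\mathbb C^{m+1}$ strictly pseudoconvex.

**Claim.** *If $M$ has a global torsion-free contact form $\theta$ with parallel Ricci tensor, then $M$ is spherical.*

By the Hartogs–Bochner theorem, $T$ extends to a real holomorphic vector field on $\bar G$. The field $JT$ points strictly inward along $M$. By the Earle–Hamilton theorem, its flow contracts $\bar G$ to a single point.

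By Cartan's linearisation theorem, the flow of $T$ is $z_j\mapsto e^{ia_jt}z_j$ in suitable coordinates at that point. All $a_j$ are positive, because $JT$ contracts. Push $M$ into these coordinates by the flow of $JT$. It then meets each nonzero orbit of the dilations $z_j\mapsto e^{a_jt}z_j$ once, transversally. In particular $M$ is diffeomorphic to a sphere.

Suppose the Ricci tensor has two distinct eigenvalues. Let $\omega_1$ be the Kähler form of one eigenbundle. Write $\omega_1=d\alpha$, and average $\alpha$ over the closure of the Reeb flow. Then $c=\alpha(T)$ is constant and $\alpha-c\theta$ is basic. Stokes' theorem gives
$$\int_M\theta\wedge\omega_1^j\wedge(d\theta)^{m-j}=c^j\int_M\theta\wedge(d\theta)^m.$$
Taking $j=1$ gives $c>0$, and taking $j=m$ gives $c=0$. So $\theta$ is Einstein, with some constant $\lambda$.

Let $r$ be homogeneous of degree one under the dilations, with $r=1$ on $M$. The Kähler cone metric $\frac i2\partial\bar\partial r^2$ has Ricci form $(\lambda-m-1)\,i\partial\bar\partial\log r^2$. So
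$$\log\det(\partial_j\partial_{\bar k}r^2)+(\lambda-m-1)\log r^2$$
is pluriharmonic off the origin, and extends across it. A dilation changes this function by $2t(\lambda-\sum a_j)$. Hence $\lambda=\sum a_j>0$.

Rescale $\theta$ so that $\lambda=m+1$. The cone is then Ricci-flat, its link has Ricci curvature $2m$, and some $a_j\le1$. We finish with the Lichnerowicz argument of [GMSY]. The harmonic function $z_j$ restricts to an eigenfunction on the link, with eigenvalue $a_j(a_j+2m)\le2m+1$. By the Lichnerowicz–Obata theorem the link is round. So $M$ is spherical, which proves the claim.

By the claim and Theorem C, a non-spherical $M=\partial G$ with proper $\mathfrak{hol}$ has type $(\partial)$. In particular $\Sigma\ne\emptyset$. A locally conformally Einstein Fefferman metric has proper $\mathfrak{hol}$ and $\Sigma=\emptyset$, so the first assertion follows.

A Schur complement computation gives $\mathcal J(u-|w|^2)=\mathcal J(u)$, where the left side is taken in $n+k$ variables. So every manifold of type $(\partial)$ is obstruction flat. The strong Ramadanov conjecture therefore implies $\mathfrak{hol}=\mathfrak{su}(m+1,1)$ for all non-spherical boundaries.

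Conversely, suppose a domain in $\mathbb C^n$ is a counterexample to the conjecture. Its Cheng–Yau solution $u$ is smooth up to the boundary [CY, LM, Gr]. Then $M_{u,1}$ bounds a strictly pseudoconvex domain in $\mathbb C^{n+1}$, and its holonomy algebra is proper by (6). If it were spherical, the zero set $\{w=0\}$ of its parallel tractor would locally be a complex hyperplane section of the sphere. The boundary of the original domain would then be spherical, contrary to assumption. ∎
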